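# Linear growth of the spectral constant of the algebraic numerical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebraic numerical range of a Banach-algebra element of algebraic degree at most $n$, where $n\ge2$, is a spectral set with constant $(6+4\sqrt2)(n-1)$. This is optimal up to a factor smaller than $6$. We also show that the optimal constant for $2\times2$ matrices with the induced $\ell_1$-norm is exactly $3$, and we lower the universal bound in degree two from $4.55$ to $3.48$.

## 1. Introduction

Let $\mathcal A$ be a complex Banach algebra with a unit of norm one. The algebraic numerical range of $T\in\mathcal A$ is
$$V(T)=\{\phi(T):\phi\in\mathcal A',\ \|\phi\|=1=\phi(1)\}.$$
Write $\|f\|_K=\sup_K|f|$. Let $\Psi(T)$ be the least $C$ such that $\|p(T)\|\le C\|p\|_{V(T)}$ for all polynomials $p$, and put $\Psi_{\mathcal A}=\sup_{T\in\mathcal A}\Psi(T)$. Let $\Gamma_n$ be the supremum of $\Psi(T)$ over all $\mathcal A$ and all $T\in\mathcal A$ annihilated by a nonzero polynomial of degree at most $n$.

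We use the following standard facts ([5], [1, Section 2]). The set $V(T)$ is compact and convex and contains the spectrum. It transforms covariantly under affine maps, so $\Psi(\alpha T+\beta)=\Psi(T)$ for $\alpha\ne0$. Finally,
$$\|(z-T)^{-1}\|\le \frac1{\operatorname{dist}(z,V(T))}\qquad(z\notin V(T)).\tag{1}$$

### Previous results

Blazhko, Homza, Schwenninger, de Vries and Wojtylak [1] proved that $\Psi(T)<\infty$ for each algebraic $T$, and that $1.1<\Psi_{\mathcal B(\ell_1^2)}\le13$. They asked whether $\Gamma_n$ is finite. Kania [2] answered this by proving
$$2n-1\le\Psi_{\mathcal B(\ell_1^n)}\le\Gamma_n<\infty,\qquad \Gamma_2\le\sqrt{1+(2e-1)^2}<4.55.\tag{2}$$
The explicit constants in his finiteness proof grow at least like $e^{cn^2}$, as does his bound for nilpotent elements. To my knowledge these are the best previous results.

Linear bounds under a resolvent condition were known in special settings. Vitse [3] proved $\|p(T)\|\le\frac{16}{\pi}Mn\|p\|_{\mathbb D}$ for $T$ of degree $n$ satisfying the Kreiss condition with constant $M$ on the unit disc $\mathbb D$. Toh and Trefethen [4] bounded Faber polynomials of a matrix in terms of its dimension, for domains with $C^2$ boundary. A bound on $\Gamma_n$ must hold for all polynomials and be uniform over all convex sets, however thin or non-smooth.

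### New results

Throughout, $\kappa=3+2\sqrt2$.

**Theorem A.** *Let $n\ge2$ and let $T\in\mathcal A$ be algebraic of degree at most $n$. Let $K$ be a compact convex set containing the spectrum of $T$, and suppose that $\|(z-T)^{-1}\|\le M/\operatorname{dist}(z,K)$ for $z\notin K$. Then, for every polynomial $p$,*
$$\|p(T)\|\le2\kappa M(n-1)\|p\|_K.$$
*Consequently*
$$2n-1\le\Psi_{\mathcal B(\ell_1^n)}\le\Gamma_n\le(6+4\sqrt2)(n-1).$$

**Theorem B.** $\Psi_{\mathcal B(\ell_1^2)}=3$.

**Theorem C.** $\Gamma_2<3.48$. *If $T^2=0$, then $\Psi(T)\le e+\frac1{4e}$.*

The lower bounds in Theorems A and B are those of (2). The upper bounds are new.

Following the classical approach to the Kreiss matrix theorem [6], we reduce Theorem A to a statement about a scalar rational function $r$. We then study the flat metric $|r(z)||dz|$. A flat disc that fails to embed produces a closed geodesic, an idea familiar from the theory of translation surfaces (see [7]). Koebe's distortion theorem shows that a large disc that does embed has its centre in $K$. Together these facts give a cheap way to surround the poles of $r$.

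## 2. Proof of Theorem A

**Proposition 1.** *Let $K\subset\mathbb C$ be compact and convex, and let $n\ge2$. Let $r$ be a rational function vanishing at infinity, with at most $n$ poles counted with multiplicity, all in $K$. Suppose that*
$$|r(z)|\le1/\operatorname{dist}(z,K)\qquad(z\notin K).$$
*Then, for every $f$ holomorphic near $K$,*
$$\Big|\sum_\lambda\operatorname{Res}_\lambda(fr)\Big|\le2\kappa(n-1)\|f\|_K,$$
*where the sum is over the poles of $r$.*

To deduce Theorem A, take $\phi\in\mathcal A'$ with $\|\phi\|\le1$ and put $r(z)=\phi((z-T)^{-1})/M$. The denominator of $r$ divides the minimal polynomial of $T$, and $\phi(p(T))=M\sum_\lambda\operatorname{Res}_\lambda(pr)$ by Cauchy's formula. Proposition 1 and the Hahn–Banach theorem give the first assertion. The second follows from (1) and (2).

**Proof of Proposition 1.** By Runge's theorem we may assume that $f$ is a polynomial. If $r=c/(z-\lambda)$, letting $z\to\infty$ gives $|c|\le1$, and we are done. So assume that $r$ has degree $d$ with $2\le d\le n$. Below, "pole" always means a pole of $r$ in $\mathbb C$, and $D(w,R)$ is an open Euclidean disc.

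**Step 1: the flat metric.** Let $X$ be the plane with the zeros and poles of $r$ removed. Write $r(z)\sim cz^{-k}$ at infinity, where $c\ne0$ and $k\ge1$. The differential $r\,dz$ has order $k-2$ at infinity.

Let $Z$ consist of the finite zeros of $r$, together with $\infty$ if $k\ge2$. For $a\in Z$, let $m_a\ge0$ be the order of $r\,dz$ at $a$. There are $d-k$ finite zeros, counted with multiplicity. Hence $Z\ne\emptyset$ and
$$\sum_{a\in Z}(m_a+1)\le2(d-k)+(k-1)\le2(n-1).\tag{3}$$

Give $X\cup Z$ the length metric defined by $|r(z)||dz|$. It induces the usual topology. Each pole $\lambda$ is infinitely far away, since $|r(z)|\ge c'/|z-\lambda|$ near $\lambda$ for some $c'>0$. The same holds for $\infty$ when $k=1$. Closed metric balls are therefore compact, and shortest paths exist.

Let $\delta(z)$ be the distance from $z$ to $Z$ in this metric. Then $\delta$ tends to infinity at every pole. Away from the poles it is locally Lipschitz, with $|\nabla\delta|\le|r|$ almost everywhere.

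For $z\in X$ there is a holomorphic map $g_z:D(0,\delta(z))\to X$ with
$$g_z(0)=z,\qquad g_z'(w)=\frac1{r(g_z(w))}.\tag{4}$$
Indeed, for $|w|<\delta(z)$ the solution of $y'(t)=w/r(y(t))$, $y(0)=z$, has metric speed $|w|$. For $0\le t\le1$ it therefore stays in a compact subset of $X$, and we set $g_z(w)=y(1)$. By holomorphic dependence on parameters, $g_z(w)$ is holomorphic in $(z,w)$. The identity $g_z(tw)=y(t)$ gives (4). Uniqueness for (4) gives
$$g_{g_z(w)}(w')=g_z(w+w')\qquad(|w|+|w'|<\delta(z)).\tag{5}$$

**Step 2: an area bound.** We claim that, for $0<R<R'$,
$$\int_{\{R<\delta<R'\}}|r|^2\,dA\le2\pi(n-1)(R'^2-R^2).\tag{6}$$

On $X$ the metric is Euclidean in the local coordinate $w=\int r\,dz$. Near $a\in Z$ there is a coordinate $\xi$ in which $r\,dz=d(\xi^{m_a+1})$. The straight rays leaving $a$ are thus parametrized by an angle $\theta\in[0,2\pi(m_a+1))$. Continue each ray for as long as it avoids $Z$. If $t$ is arclength along the rays, the area element $|r|^2dA$ pulls back to $t\,dt\,d\theta$.

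A shortest path from $Z$ to $z\in X$ meets $Z$ only at its initial point, so it follows one of these rays. Hence $\{R<\delta<R'\}$ is covered by the ray points with $R<t<R'$. Its area is at most $\pi(R'^2-R^2)\sum_a(m_a+1)$, and (3) gives (6).

From now on, fix $R'>R>\kappa$.

**Step 3: if $\delta(z)>R$ and $z\notin K$, then $g_z$ is not injective on $D(0,R)$.** Suppose it is injective. Then $h(\xi)=g_z(R\xi)-z$ is univalent on $\mathbb D$, with $h(0)=0$. The classical distortion inequality [8, Chapter 2] states that
$$\left|\frac{\xi h'(\xi)}{h(\xi)}\right|\le\frac{1+|\xi|}{1-|\xi|}.$$

By convexity there is a unimodular $\nu$ with $\operatorname{dist}(z+t\nu,K)\ge t$ for all $t>0$. Put $s=\sqrt2-1$. The image of the circle $|\xi|=s$ under $h$ surrounds $0$. So $h(\xi)=t\nu$ for some $\xi$ on this circle and some $t>0$. At this point,
$$|h'(\xi)|=\frac R{|r(z+t\nu)|}\ge Rt=R|h(\xi)|.$$
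Therefore $R\le\frac{1+s}{s(1-s)}=\kappa$, a contradiction.

**Step 4: the components of $\{\delta>R\}$.** Every pole has a punctured neighbourhood inside exactly one component $U$ of $\{z\in X:\delta(z)>R\}$. We say that the pole *belongs to* $U$.

*Claim. If a pole $\lambda$ belongs to $U$ and $U\not\subset K$, then $\lambda$ is simple, no other pole belongs to $U$, and $U$ is bounded.*

Choose $z_0\in U\setminus K$. By Step 3 there are distinct $w_1,w_2\in D(0,R)$ with $g_{z_0}(w_1)=g_{z_0}(w_2)$. Put $\beta=(w_2-w_1)/2$, so that $0<|\beta|<R$.

The functions $g_{z_0}(w+\beta)$ and $g_{z_0}(w-\beta)$ solve the same differential equation on the convex set $D(\beta,R)\cap D(-\beta,R)$. They agree at $w=(w_1+w_2)/2$. Hence they agree throughout this set, and in particular near $w=0$. By (5), $g_z(\beta)=g_z(-\beta)$ for all $z$ near $z_0$. Both sides are holomorphic on $U$, so the equality holds for all $z\in U$.

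Thus
$$\gamma_z(t)=g_z(t\beta),\qquad -1\le t\le1,$$
is a closed curve in $X$ through $z$, depending continuously on $z\in U$. Its winding number about any given pole is independent of $z$. Its metric length is $2|\beta|$, and
$$\int_{\gamma_z}r(\zeta)\,d\zeta=2\beta\ne0.\tag{7}$$

Let $z\to\lambda$. Since $\lambda$ is infinitely far away and the length is fixed, $\gamma_z$ eventually lies in any given Euclidean disc about $\lambda$. Its winding number about every other pole is therefore zero. By (7) and the residue theorem, its winding number about $\lambda$ is nonzero. The same reasoning applies to any pole belonging to $U$, so there is only one.

If $\lambda$ had order at least two, then for any $L$ we would eventually have $|r(\zeta)|\ge L/|\zeta-\lambda|$ on $\gamma_z$. The length of $\gamma_z$ would then be at least $2\pi L$, which is impossible for large $L$. So $\lambda$ is simple.

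If $k\ge2$, then $\delta(z)\to0$ as $z\to\infty$, so $U$ is bounded. Suppose that $k=1$ and $U$ is unbounded, and let $z\to\infty$ in $U$. Then $\gamma_z$ eventually avoids a disc containing all the poles, so it has the same winding number about each of them. But $\lambda$ is simple and $d\ge2$, so a second pole exists. This contradicts the winding numbers found above, and the claim is proved.

**Step 5: summing the residues.** Let $U$ be a component to which some pole belongs. It is bounded, either because $U\subset K$ or by Step 4. Define
$$\chi=\min\Big\{1,\frac{\delta-R}{R'-R}\Big\}\quad\text{on }U.$$
Set $\chi=1$ at the poles belonging to $U$, and $\chi=0$ elsewhere. This function is real, Lipschitz, compactly supported, and constant near each pole. Stokes' theorem gives
$$\sum_{\lambda\text{ belongs to }U}\operatorname{Res}_\lambda(fr)=-\frac1\pi\int fr\,\bar\partial\chi\,dA.$$
Since $|\bar\partial\chi|=\frac12|\nabla\chi|$, it follows that
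$$\Big|\sum_{\lambda\text{ belongs to }U}\operatorname{Res}_\lambda(fr)\Big|\le\mu(U)\|f\|_U,\qquad
\mu(U):=\frac1{2\pi(R'-R)}\int_{U\cap\{\delta<R'\}}|r|^2\,dA.\tag{8}$$

We may replace $\|f\|_U$ by $\|f\|_K$ in (8). This is clear if $U\subset K$. Otherwise, by Step 4, the sum is the single term $f(\lambda)\operatorname{Res}_\lambda r$, where $\lambda\in K$. Applying (8) to the constant function $1$ gives $|\operatorname{Res}_\lambda r|\le\mu(U)$, as required.

The components are disjoint, so (6) gives $\sum_U\mu(U)\le(n-1)(R+R')$. Letting $R$ and $R'$ decrease to $\kappa$ completes the proof. ∎

**Remark.** For polynomials, convexity was used only in Step 3. Suppose instead that $K$ is compact and that every $z\notin K$ is joined to infinity by a path on which $\operatorname{dist}(\zeta,K)\ge\alpha|\zeta-z|$, with $\alpha>0$ fixed. The same proof gives the first assertion of Theorem A with $\kappa/\alpha$ in place of $\kappa$.

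## 3. Proof of Theorem B

For $|\lambda|\le1$, put
$$M_\lambda=\begin{pmatrix}0&1\\ \lambda^2&0\end{pmatrix}.$$
This is a contraction on Euclidean $\mathbb C^2$, and $M_\lambda^2=\lambda^2I$. If $m+\Delta z$ is the Hermite interpolant of $f$ at $\pm\lambda$, then $f(M_\lambda)=mI+\Delta M_\lambda$. The condition
$$\|mI+\Delta M_\lambda\|_2\le1\tag{9}$$
therefore holds in each of two cases:

* $|\lambda|<1$, and $f$ is holomorphic with $|f|\le1$ on $\mathbb D$. This is von Neumann's inequality.
* $|\lambda|=1$ and $|f(\pm\lambda)|\le1$. In this case $M_\lambda$ is unitary.

The next lemma replaces the two-point Schwarz–Pick estimate used in [2].

**Lemma 2.** *Assume (9). Let $|u|\le1$, $v\in\mathbb C$ and $Q\ge2$. If*
$$\frac{|v+u\lambda|+|v-u\lambda|}2\le Q+\frac{|\lambda|^2}{4Q},$$
*then $|um+v\Delta|\le Q+\frac1{4Q}$.*

*Proof.* Let $\alpha^2$ be a root of largest modulus of $x^2-vx+u^2\lambda^2/4$, and put $q=|\alpha|^2$. If $q\le1/2$, then $|v|\le1$. Since $|m|,|\Delta|\le1$ by (9), we get $|um+v\Delta|\le2$.

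Suppose $q>1/2$, and put $\beta=u/(2\alpha)$. Then $u=2\alpha\beta$ and $v=\alpha^2+\lambda^2\beta^2$. By (9),
$$|um+v\Delta|=\left|(\alpha\ \ \beta)(mI+\Delta M_\lambda)\binom\beta\alpha\right|\le q+|\beta|^2,\qquad |\beta|^2\le\frac1{4q}.$$
If $q\le Q$, the result follows because $q+1/(4q)$ increases for $q\ge1/2$.

If $q>Q$, note that $v\pm u\lambda=(\alpha\pm\lambda\beta)^2$. The hypothesis then reads $q+|\lambda\beta|^2\le Q+|\lambda|^2/(4Q)$. Adding the inequality $(1-|\lambda|^2)|\beta|^2\le(1-|\lambda|^2)/(4Q)$ finishes the proof. ∎

**Proof of Theorem B.** Let $T$ be a non-scalar matrix. After a translation,
$$T=\begin{pmatrix}c&t_{12}\\t_{21}&-c\end{pmatrix},\qquad T^2=\lambda^2I,\qquad\lambda^2=c^2+t_{12}t_{21}.$$
Put $s_1=|t_{21}|$ and $s_2=|t_{12}|$. By [1, Theorem 7.2], $V(T)$ is the convex hull of the closed discs with centres $c,-c$ and radii $s_1,s_2$. It therefore contains the closed disc of radius $(s_1+s_2)/2$ about $0$. It also contains the eigenvalues $\pm\lambda$.

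Rescale so that $\max\{|\lambda|,(s_1+s_2)/2\}=1$. Let $\|p\|_{V(T)}\le1$, and let $m+\Delta z$ be the Hermite interpolant of $p$ at $\pm\lambda$. Then (9) holds and $p(T)=mI+\Delta T$.

The first column of $p(T)$ has $\ell_1$-norm
$$|m+c\Delta|+s_1|\Delta|=|m+v\Delta|,$$
where $v=c+s_1\omega$ for a suitable unimodular $\omega$. Also,
$$(|c+\lambda|+|c-\lambda|)^2=(|c+\lambda|-|c-\lambda|)^2+4|c^2-\lambda^2|\le4|\lambda|^2+4s_1s_2.$$
Using $s_2\le2-s_1$ and then the Cauchy–Schwarz inequality, we obtain
$$\begin{aligned}
\frac{|v+\lambda|+|v-\lambda|}2
&\le1+(s_1-1)+\sqrt{1+|\lambda|^2-(s_1-1)^2}\\
&\le1+\sqrt{2+2|\lambda|^2}\ \le\ 3-\frac{1-|\lambda|^2}2.
\end{aligned}$$

Take $Q=\kappa/2$, so that $Q+1/(4Q)=3$. The last expression is at most
$$3-\frac{1-|\lambda|^2}{4Q}=Q+\frac{|\lambda|^2}{4Q}.$$
Lemma 2 with $u=1$ shows that the first column has norm at most $3$. The second column is treated in the same way, so $\|p(T)\|\le3$. The reverse inequality $\Psi_{\mathcal B(\ell_1^2)}\ge3$ is part of (2). ∎

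## 4. Proof of Theorem C

We apply Proposition 1 in arbitrarily high degree and take roots, a form of the tensor-power trick. This works because the constant in Proposition 1 grows subexponentially.

We first need a comparison lemma. Write $\rho(\xi,\xi')=|\xi-\xi'|/|1-\bar\xi\xi'|$ for the pseudohyperbolic distance in $\mathbb D$. For $0<\tau<1$ and a $C^1$ bijection $w:[0,1]\to[-\tau,\tau]$ with $w'>0$, define
$$J_w(x)=\int_0^1\log\frac{\rho(w(x),w(t))}{|x-t|}\,dt.$$

**Lemma 3.** *Let $w$ and $\tilde w$ be two such maps, with parameters $\tau$ and $\tilde\tau$. If $J_w\le J_{\tilde w}$ on $[0,1]$, then $\tau\le\tilde\tau$.*

*Proof.* Put $E_w(x)=-\int_0^1\log\rho(w(x),w(t))\,dt>0$. The hypothesis says that $E_w\ge E_{\tilde w}$. On the closed upper half of $\mathbb D$, define
$$\Lambda(\xi)=\int_0^1\log\frac{\xi-w(t)}{1-w(t)\xi}\,dt,$$
with arguments in $[0,\pi]$. This function is holomorphic in the interior. It is continuous up to the boundary because $w'$ is bounded below. Its boundary values are as follows.

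* On the semicircle from $1$ to $-1$, it moves strictly monotonically along the imaginary axis from $0$ to $i\pi$.
* On $[-1,-\tau]$, its imaginary part is $\pi$, and its real part strictly decreases from $0$ to $-E_w(0)$.
* On $[-\tau,\tau]$, we have $\Lambda(w(x))=-E_w(x)+i\pi(1-x)$.
* On $[\tau,1]$, it is real and strictly increases from $-E_w(1)$ to $0$.

By the argument principle, $\Lambda$ maps the half-disc conformally onto
$$G_w=\{-y+i\pi(1-x):0<x<1,\ 0<y<E_w(x)\}.$$

Let $\ell(\tau)$ be the extremal distance in the half-disc between $[-\tau,\tau]$ and the semicircle. This modulus of a quadrilateral is strictly decreasing in $\tau$. By conformal invariance, it equals the extremal distance between the vertical side and the curved side of $G_w$.

Since $E_w\ge E_{\tilde w}$, every arc joining these sides in $G_w$ contains an arc joining the corresponding sides in $G_{\tilde w}$. The comparison principle for extremal length [9, Chapter 4] gives $\ell(\tau)\ge\ell(\tilde\tau)$. Hence $\tau\le\tilde\tau$. ∎

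**Proof of Theorem C.** After an affine change we may assume that $T^2=0$ or $T^2=T$. Let $K=V(T)$, and let $\Omega$ be its open $\varepsilon$-neighbourhood. Since $\varepsilon>0$ is arbitrary, it suffices to bound $|\phi(p(T))|$ when $\|\phi\|\le1$ and $\|p\|_\Omega\le1$. For $x\in\Omega$, let $\varphi_x:\Omega\to\mathbb D$ be a Riemann map vanishing at $x$.

**Taking powers.** Put $H(\zeta)=\max_{z\in K}\operatorname{Re}(\zeta z)$. By (1), for large $j$ we have $\|(1-\zeta T/j)^{-j}\|\le(1-H(\zeta)/j)^{-j}$. Hence $\|e^{\zeta T}\|\le e^{H(\zeta)}$. For every $N\ge1$, the function
$$F_N(\zeta)=\big(\phi(e^{\zeta T/N})\big)^N$$
therefore satisfies $|F_N|\le e^H$.

Define a functional $L_N$ as follows. If $T^2=0$, put $u=\phi(1)$, $v=\phi(T)$ and
$$L_Nf=\sum_{k=0}^N\binom Nk u^{N-k}(v/N)^kf^{(k)}(0).$$
If $T^2=T$, where we may assume $T\ne0,1$, put $c_0=\phi(1-T)$, $c_1=\phi(T)$ and
$$L_Nf=\sum_{k=0}^N\binom Nk c_0^{N-k}c_1^kf(k/N).$$
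In both cases $L_N$ sends the function $x\mapsto e^{\zeta x}$ to $F_N(\zeta)$.

The rational function $r_N(z)=L_N\big((z-\cdot)^{-1}\big)$ has at most $N+1$ poles, all in $K$, and $L_Nf=\sum\operatorname{Res}(fr_N)$. For $z\notin K$, choose a unimodular $\omega$ with $\operatorname{Re}(\omega z)-H(\omega)=\operatorname{dist}(z,K)$. Then
$$|r_N(z)|=\left|\int_0^\infty e^{-t\omega z}F_N(t\omega)\,dt\right|\le\frac1{\operatorname{dist}(z,K)}.$$
Proposition 1 gives, for $f$ holomorphic on $\Omega$,
$$|L_Nf|\le2\kappa N\|f\|_K.\tag{10}$$

**The case $T^2=0$.** Taking $f=\varphi_0^N$ in (10) gives $N!\,N^{-N}|v\varphi_0'(0)|^N\le2\kappa N$. Letting $N\to\infty$, we get $|v\varphi_0'(0)|\le e$. By the Schwarz–Pick lemma,
$$|\phi(p(T))|=|up(0)+vp'(0)|\le|p(0)|+e(1-|p(0)|^2)\le e+\frac1{4e}.$$

**The case $T^2=T$.** Here $\phi(p(T))=c_0p(0)+c_1p(1)$ and $|c_0+c_1|\le1$. Put
$$a=|c_0|,\qquad b=|c_1|,\qquad S=a+b,\qquad Q=3.4.$$
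If $S\le Q$, we are done. Assume $S>Q$. Since $|a-b|\le1$, both $a$ and $b$ are positive.

The function $\theta(x,t)=|\varphi_t(x)|/|x-t|$ extends to a positive continuous function on $[0,1]^2$. Apply (10) to $f=\prod_{j\ne k}\varphi_{j/N}$, where $0\le j,k\le N$. Since $\binom Nk\prod_{j\ne k}|k-j|=N!$, we obtain
$$\frac{N!}{N^N}\,a^{N-k}b^k\prod_{j\ne k}\theta(k/N,j/N)\le2\kappa N.$$
Take logarithms, divide by $N$, and let $N\to\infty$ with $k/N\to x$. This gives
$$\int_0^1\log\theta(x,t)\,dt\le1-(1-x)\log a-x\log b\qquad(0\le x\le1).\tag{11}$$

Choose $\tau\in(0,1)$ and a conformal map $\psi:\mathbb D\to\Omega$ with $\psi(-\tau)=0$ and $\psi(\tau)=1$. We will show that $\tau\le\tilde\tau:=Q/S$.

Define $w(t)\in[-\tau,1)$ by $\rho(-\tau,w(t))=|\varphi_0(t)|$. As $\Omega$ is starlike about $0$, we have $\operatorname{Re}\big(t\varphi_0'(t)/\varphi_0(t)\big)>0$. Thus $|\varphi_0(t)|$ is $C^1$ on $[0,1]$ with positive derivative. Consequently $w$ is a $C^1$ bijection onto $[-\tau,\tau]$ with $w'>0$.

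The triangle inequality for hyperbolic distance gives $\rho(w(x),w(t))\le|\varphi_t(x)|$. So $J_w(x)$ is at most the right side of (11). Write
$$s=2x-1,\qquad a=\tfrac S2(1-\eta),\qquad b=\tfrac S2(1+\eta),$$
where $|\eta|\le1/S=\tilde\tau/Q$. Then
$$J_w(x)\le1-\log\tfrac S2-\tfrac12\log(1-\eta^2)-s\operatorname{artanh}\eta.$$

For the linear map $\tilde w(x)=\tilde\tau(2x-1)$, expanding the logarithm gives
$$J_{\tilde w}(x)=\log(2\tilde\tau)-\frac12\int_{-1}^1\log(1-\tilde\tau^2ss')\,ds'\ge\log\frac{2Q}S+\frac{\tilde\tau^4s^2}6.$$

Put $y=\tilde\tau\sqrt{|s|}$. We have $-\frac12\log(1-Q^{-2})<0.046$. By convexity of $\operatorname{artanh}$ on $[0,1)$,
$$|s|\operatorname{artanh}|\eta|\le|s|\tilde\tau\operatorname{artanh}(1/Q)\le0.304\,y.$$
Moreover,
$$\max_{y\ge0}\big(0.304\,y-y^4/6\big)=0.228\,(0.456)^{1/3}<0.176,$$
and $\log Q>1.223$. Therefore
$$J_w(x)-J_{\tilde w}(x)<1-1.223+0.046+0.176<0.$$
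Lemma 3 now gives $\tau S\le Q$.

Finally, apply Lemma 2 with $f=p\circ\psi$, $\lambda=\tau$, $u=c_0+c_1$ and $v=\tau(c_1-c_0)$. Then $um+v\Delta=\phi(p(T))$ and
$$\frac{|v+u\lambda|+|v-u\lambda|}2=\tau S\le Q.$$
Hence $|\phi(p(T))|\le3.4+1/13.6<3.48$. ∎

Theorem A determines the order of growth of $\Gamma_n$, but not its exact value. Whether $\Gamma_n=2n-1$ is left open, even for $n=2$.
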